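# Approximate Immunity to Manipulation and the Distance to the Shapley Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** How far can an allocation rule depart from the Shapley value if no coalition may gain more than $\varepsilon$ by manipulating the game? We show that if the rule is efficient, anonymous, and unaffected by the presence of null players, then every coalition receives its Shapley value up to $\varepsilon$ in every monotone game. This bound is attained and does not depend on the number of players. For a fixed set of $n$ players, by contrast, the largest possible departure has exact order $2^{n/2}\varepsilon$. It is $O(\varepsilon)$ when the fraction of mutually symmetric players stays above one half, and exponential when that fraction stays below one half. Young's marginality axiom behaves in the same way. For games with independent random dividends, we obtain the sharp factor $\sqrt n$ in root mean square.

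## 1 Introduction

The Shapley value is used to divide joint costs (Shubik, 1962) and to assign credit for the predictions of statistical models (Lundberg and Lee, 2017). The case for it rests largely on uniqueness theorems. Shapley (1953) derived it from additivity. Young (1985) replaced additivity by a condition on individual incentives. Basteck and Huettner (2023) replaced it by a condition on group incentives: a coalition should profit neither from reallocating worth internally nor from lowering its own worth.

These theorems tell us that a competing rule can be manipulated somewhere and by some amount, but the amount might be negligible. Manipulation takes effort, and a designer may well tolerate gains that are too small to cover its cost. For such a designer, an exact characterization excludes nothing. The issue matters because alternatives to the Shapley value continue to be proposed (Hiraki et al., 2026; Li et al., 2026).

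In this paper, we determine how much freedom such a tolerance buys. Call a rule *$\varepsilon$-immune* if neither kind of manipulation ever yields a coalition more than $\varepsilon$. Our main result concerns rules that satisfy

- $\varepsilon$-immunity,
- efficiency,
- anonymity (names do not matter), and
- null player out (the presence of a player who contributes nothing does not affect the others).

In every monotone game, such a rule pays *every coalition* its Shapley value up to $\varepsilon$. For instance, if no coalition can ever capture an extra one percent of the total worth, then no coalition's share in a monotone game is more than one percentage point from its Shapley share. The result holds on the superadditive domain and on the unrestricted domain.

Young, and Basteck and Huettner, work with a fixed set of $n$ players, and there the answer is very different. The largest departure from the Shapley value has order $2^{n/2}\varepsilon$, and we prove matching upper and lower bounds. We also locate the transition between the two regimes. It occurs when half of the players are symmetric to each other.

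The same bounds hold for Young's axiom. One consequence is that, with 110 players, any division of the total worth in a generic game is prescribed by some efficient and anonymous rule whose violations of marginality are below $10^{-16}$ times the departure from the Shapley value. Approximate additivity allows nothing of the kind. On average, however, marginality is robust. If dividends are drawn independently, the root-mean-square distance to the Shapley value is at most $\sqrt n$ times the root-mean-square violation.

Quantitative versions of axiomatic results are well established in voting (Kalai, 2002; Friedgut et al., 2011; Mossel and Rácz, 2015). They have also been obtained for Nash equilibrium (Brandl and Brandt, 2023) and in decision theory (Chambers and Echenique, 2025). Zhou et al. (2023) study the opposite direction to ours, namely to what extent estimates of the Shapley value retain its axioms. We know of no earlier bound on the distance to the Shapley value in terms of manipulability or violations of marginality.

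Several steps of our proofs build on known ideas. Reallocations among three players lead to Cauchy's equation, as in Ju et al. (2007), Casajus and Huettner (2014), and Basteck and Huettner (2023). We combine this with the stability theorem of Hyers (1941). Our bound for symmetric players quantifies an induction on the number of symmetric players that Pintér (2015) used to prove Young's theorem. By itself it gives only $2^{n-1}$ in the worst case, and the sharp order requires a different argument. The alternating sums in our lower bound are inspired by the almost budget-balanced mechanisms of Guo and Conitzer (2009) and Moulin (2009).

Section 2 gives an example and the axioms. Section 3 states the results on coalitional manipulation, and Section 4 those on marginality and random games. Section 5 concludes. Proofs and counterexamples are collected in the appendix.

## 2 Problem formulation

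### 2.1 Example with Three Players

Three divisions of a firm earn 30, 20, and 20 on their own. Divisions 1 and 2 earn a further 12 if they cooperate. The Shapley value is $(36,26,20)$. Suppose that management adds a bonus of 6 for the best stand-alone result and charges it equally to the other two divisions. The payoffs become $(42,23,17)$.

Divisions 2 and 3 can respond by booking 15 of division 3's earnings under division 2. This affects neither their joint worth nor any contribution of division 1. The payoffs are now $(33,47,2)$, so the pair receives 49 instead of 40.

Here a departure of 6 from the Shapley value creates a gain of 9. We ask whether a more ingenious rule could pay a large bonus while keeping all such gains small.

### 2.2 Basic definitions

A game on a finite player set $N\subseteq\{1,2,\dots\}$ is a function $v:2^N\to\mathbb R$ with $v(\varnothing)=0$. We write $n=|N|$. A game is *monotone* if $v(S)\le v(T)$ whenever $S\subseteq T$. It is *superadditive* if $v(S\cup T)\ge v(S)+v(T)$ for disjoint $S,T$. The domain $\mathbb V$ is either the class $\bar{\mathbb V}$ of all games or the class $\mathbb V^s$ of superadditive games.

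Player $i$'s *marginal contributions* are $\partial_iv(S)=v(S\cup i)-v(S)$ for $S\subseteq N\setminus i$. Player $i$ is *null* if $\partial_iv=0$. Two players are *symmetric* if exchanging them leaves $v$ unchanged.

Let $u_T(S)=1$ if $T\subseteq S$, and $u_T(S)=0$ otherwise. Every game is uniquely of the form $v=\sum_{T\ne\varnothing}d^v(T)u_T$, and the coefficients are its *dividends*. A vector $x\in\mathbb R^N$ is identified with the *additive* game $\sum_ix_iu_i$. The Shapley value is
$$\mathrm{Sh}_i(v)=\sum_{T\ni i}\frac{d^v(T)}{|T|}=\sum_{S\subseteq N\setminus i}\frac{\partial_iv(S)}{n\binom{n-1}{|S|}}.$$

An allocation rule $\varphi$ assigns payoffs $\varphi(v)\in\mathbb R^N$ to each game in $\mathbb V$. A rule for a *fixed population* is defined for one set $N$. A rule for an *open population* is defined for all finite $N$. We write $\varphi_C=\sum_{i\in C}\varphi_i$. If $v(N)\neq0$, the *Shapley share* of $C$ is $s_C=\mathrm{Sh}_C(v)/v(N)$. It lies in $[0,1]$ if $v$ is monotone.

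**Efficiency, E.** $\varphi_N(v)=v(N)$ for every game $v$.

**Null Player, N.** Null players receive zero.

**Symmetry, S.** Symmetric players receive equal payoffs.

**Anonymity, An.** If a bijection $\pi$ renames the players and turns $v$ into $w$, then $\varphi_{\pi(i)}(w)=\varphi_i(v)$ for all $i$.

**Null Player Out, NO** (Derks and Haller, 1999). Removing a null player does not change the payoffs of the other players.

Clearly **An** implies **S**, and **E** and **NO** together imply **N**.

### 2.3 Axioms limiting the gains from manipulation

Following Basteck and Huettner (2023), we call $w$ an *internal reallocation* of $v$ by $M\subseteq N$ if $w(M)=v(M)$ and
$$w(S\cup T)-w(S)=v(S\cup T)-v(S)\qquad\text{for all }S\subseteq M,\ T\subseteq N\setminus M.$$
The displayed condition says that the players outside $M$ are null in $w-v$. So an equivalent definition is that $w(N)=v(N)$ and $\partial_iw=\partial_iv$ for all $i\notin M$. Let $\varepsilon\ge0$.

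**$\varepsilon$-Reallocation-proofness, $\mathbf R_\varepsilon$.** If $w$ is an internal reallocation of $v$ by $M$, then $\varphi_M(w)\le\varphi_M(v)+\varepsilon$.

**$\varepsilon$-Weak Coalitional Monotonicity, $\mathbf W_\varepsilon$.** If $w(M)\le v(M)$ and $w(S)=v(S)$ for all $S\neq M$, then $\varphi_M(w)\le\varphi_M(v)+\varepsilon$.

In both axioms, $v$ and $w$ range over $\mathbb V$. Axiom $\mathbf W_0$ is due to Zhou (1991). A rule is *$\varepsilon$-immune* if it satisfies $\mathbf R_\varepsilon$ and $\mathbf W_\varepsilon$. The Shapley value is $0$-immune.

**Theorem 1** (Basteck and Huettner, 2023). *Let $n\ge3$. A $0$-immune rule that satisfies **E**, **S**, and **N** agrees with the Shapley value on all games with $v(N)\ne0$.*

The original statement omits the restriction $v(N)\neq0$, but it is needed (see Appendix A.4.1). Our proofs do not use Theorem 1.

## 3 Manipulability bounds the distance to the Shapley value

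We begin with open populations.

**Theorem 2.** *Let $\mathbb V=\bar{\mathbb V}$ or $\mathbb V=\mathbb V^s$. Let $\varphi$ be an $\varepsilon$-immune rule for an open population that satisfies efficiency (**E**), anonymity (**An**), and null player out (**NO**). Then, for every game with $v(N)\ne0$ and every coalition $C$,*
$$|\varphi_C(v)-\mathrm{Sh}_C(v)|\le\big(|s_C|+|1-s_C|\big)\,\varepsilon .$$
*In particular, $|\varphi_C(v)-\mathrm{Sh}_C(v)|\le\varepsilon$ in every monotone game, and some such rule attains this bound. If **An** is weakened to **S**, we still have $|\varphi_i(v)-\mathrm{Sh}_i(v)|\le(1+|s_i|)\varepsilon$ for every player $i$.*

The proof only compares games in which the grand coalition has the same worth. Hence $\varepsilon$ may depend on $v(N)$; for example, it may be a fixed percentage of $|v(N)|$.

Define the *manipulability* of a rule as the least $\varepsilon\in[0,\infty]$ for which it is $\varepsilon$-immune. Define its *distance* to the Shapley value as $\sup_{v,C}|\varphi_C(v)-\mathrm{Sh}_C(v)|$. Under one further standard assumption, these two numbers agree up to a factor of two.

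**Corollary 1.** *If $\varphi$ satisfies **E**, **An**, and **NO**, and $\varphi(x)=x$ for all additive games $x$, then*
$$\text{distance}\ \le\ \text{manipulability}\ \le\ 2\cdot\text{distance}.$$

For a fixed population, the answer depends on how many players are alike. For $1\le q\le n$, put
$$U(n,q)=\sum_{j=0}^{n-q}\ \prod_{l=0}^{j-1}\frac{n-q-l}{q+l},\qquad L(n,q)=\sum_{j=0}^{\lfloor (n-q)/2\rfloor}\ \prod_{l=0}^{j-1}\frac{n-q-1-2l}{q+1+2l},$$
and let $K(n,q)=\min\{U(n,q),\,3\cdot2^{n/2}\}$. In what follows, the case $q=1$ places no symmetry restriction on the game.

**Theorem 3.** *Fix $N$ with $n\ge3$, and let $\mathbb V=\bar{\mathbb V}$.*

*(a) Let $\varphi$ be $\varepsilon$-immune and satisfy **E**, **S**, and **N**. If $v(N)\neq0$ and $v$ has $q$ mutually symmetric players, then for every $i$,*
$$|\varphi_i(v)-\mathrm{Sh}_i(v)|\le 9\Big(K(n,q)+\frac{|ns_i-1|}{n-1}\Big)\varepsilon .$$
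*For monotone games, this is at most $9(K(n,q)+1)\varepsilon$.*

*(b) Let $n-q\ge7$ and $\varepsilon>0$. There are a continuous rule $\varphi$ satisfying **E**, **An**, **N**, $\mathbf W_0$, and $\mathbf R_\varepsilon$, a monotone superadditive game $v$ with $q$ mutually symmetric players, and a player $i$, such that*
$$\varphi_i(v)-\mathrm{Sh}_i(v)\ge(L(n,q)-1)\,\varepsilon .$$

Setting $\varepsilon=0$ in (a) gives Theorem 1 on $\bar{\mathbb V}$. To read off the consequences for $\varepsilon>0$, let $\Gamma(n,q)$ be the supremum of $|\varphi_i(v)-\mathrm{Sh}_i(v)|/\varepsilon$ over all rules as in (a) and all monotone games with $q$ mutually symmetric players.

**Corollary 2.** *Let $n\ge14$ and $0<c<1/2$.*

1. *In the worst case, $2^{\lfloor n/2\rfloor-1}-1\le\Gamma(n,1)\le27\cdot2^{n/2}+9$.*
2. *If $q\le(\frac12-c)n$, then $\Gamma(n,q)\ge\exp(c^2n/2-1)-1$.*
3. *If $q\ge n/2$, then $\Gamma(n,q)\le27+9\sqrt n$.*
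4. *If $q\ge(\frac12+c)n$, then $\Gamma(n,q)\le9+9/(2c)$.*

Null players are mutually symmetric. So an unlimited population is not needed for a bound that is independent of $n$: two null players for each active player suffice.

## 4 Comparison to Young's characterization of the Shapley value

Young (1985) showed that **E**, **S**, and the case $\varepsilon=0$ of the following axiom characterize the Shapley value. Throughout this section, $\mathbb V=\bar{\mathbb V}$.

**$\varepsilon$-Marginality, $\mathbf M_\varepsilon$.** If $\partial_iv=\partial_iw$, then $|\varphi_i(v)-\varphi_i(w)|\le\varepsilon$.

**Theorem 4.** *Let $n\ge2$, and let $\varphi$ satisfy **E**, **S**, and $\mathbf M_\varepsilon$. If $v$ has $q$ mutually symmetric players, then*
$$|\varphi_i(v)-\mathrm{Sh}_i(v)|\le K(n,q)\,\varepsilon .$$
*The rule in Theorem 3(b) can be chosen to satisfy $\mathbf M_\varepsilon$ as well. For even $n\ge8$, the best constant valid for all games lies between*
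$$2^{n/2-1}-1\qquad\text{and}\qquad(1+4/n)\,2^{n/2-1}.$$
*For an open population and a rule that also satisfies **NO**, the bound holds with constant $1$.*

The large departures are not confined to special games.

**Corollary 3.** *Fix $N$ with $n\ge8$. For every game $v$ outside a finite union of hyperplanes, and every $y\in\mathbb R^N$ with $\sum_iy_i=v(N)$, there is a continuous rule with $\varphi(v)=y$ that satisfies **E**, **An**, **N**, $\mathbf M_\varepsilon$, and $\mathbf R_\varepsilon$ for*
$$\varepsilon=\frac{\sum_i|y_i-\mathrm{Sh}_i(v)|}{2^{\lfloor n/2\rfloor-1}-1}.$$

Compare this with Shapley's own axioms. Suppose that $\varphi$ satisfies **E**, **S**, and **N**, and that each $\varphi_i$ is additive up to $\varepsilon$. By Hyers' theorem (Appendix A.1), $\lim_k2^{-k}\varphi(2^kv)$ is additive and within $\varepsilon$ of $\varphi$ in each coordinate. It inherits **E**, **S**, and **N**, so it is the Shapley value. Thus, in a fixed population, replacing additivity by marginality or by immunity raises the error bound from $\varepsilon$ to the order $2^{n/2}\varepsilon$.

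This loss is a worst-case phenomenon. Let $v$ be a random game on $N$ whose dividends are independent, with distributions that depend only on the size of the coalition and are otherwise arbitrary. Fix a player $i$. Obtain $v'$ by independently redrawing the dividends of all coalitions that do not contain $i$, and set
$$G=\max\{0,\ \varphi_i(v)-\varphi_i(v')\}.$$
Since $\partial_iv'=\partial_iv$, the variable $G$ measures a violation of marginality.

**Theorem 5.** *Let $\varphi$ be a measurable rule satisfying **E** and **An**, with $\varphi(v)-\mathrm{Sh}(v)$ square integrable. Then*
$$\mathbb E[G^2]\ \le\ \mathbb E\big[(\varphi_i(v)-\mathrm{Sh}_i(v))^2\big]\ \le\ n\,\mathbb E[G^2].$$
*The factor $n$ is best possible.*

Many rules, the prenucleolus among them, satisfy $\varphi(v+x)=\varphi(v)+x$ for additive $x$. For such a rule, we can restore the grand coalition's worth in $v'$ by adding a multiple of $u_k$ with $k\ne i$, and this does not affect $i$'s payoff. Then $G$ is the gain that $N\setminus i$ obtains by trying a single random internal reallocation and keeping it if it pays. Theorem 5 says that, in root mean square, this gain is at least $1/\sqrt n$ times the departure from the Shapley value.

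## 5 Concluding Remarks

The strategic case for the Shapley value survives a tolerance for small gains in three settings: when null players can enter, when a clear majority of players are alike, and on average over games with independent dividends. In the first setting it survives without any loss on monotone games. For a fixed set of heterogeneous players, the worst-case guarantee weakens by a factor of order $2^{n/2}$.

Some limits should be noted. As in Basteck and Huettner (2023), the axioms are imposed on domains that contain games with negative worths. Our proofs use such games even when the conclusion concerns a monotone game. The upper bounds of Theorem 3 are proved for the unrestricted domain only. In Theorem 3(b), the departure is large relative to $\varepsilon$, but only of order $n^{-6}$ relative to $v(N)$. Corollary 3 has no such limitation, but it does not assert $\mathbf W_0$. Finally, the threshold of one half is sharp for symmetric players, and we do not know whether a smaller fraction of null players would suffice.

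## A Appendix

### A.1 Additional Notation

We write $a\approx_\delta b$ for $|a-b|\le\delta$. Note that $\partial_iv=\partial_iw$ if and only if $d^v(T)=d^w(T)$ for all $T\ni i$. Internal reallocations are reversible, so **E** and $\mathbf R_\varepsilon$, applied to $M=N\setminus C$, give
$$\big[v(N)=w(N)\text{ and }\partial_iv=\partial_iw\text{ for all }i\in C\big]\ \Rightarrow\ \varphi_C(v)\approx_\varepsilon\varphi_C(w).\tag{1}$$

A *$\delta$-residual* is a map $\psi$ from the games on $N$ to $\mathbb R^N$ that satisfies $\sum_i\psi_i=0$, **S**, and $\mathbf M_\delta$.

Let $X$ be a set of *letters*. A *$\delta$-scheme* is a map $\Psi:X^N\to\mathbb R^N$ such that

- (i) $\sum_i\Psi_i(x)=0$;
- (ii) $\Psi_i(x)=\Psi_j(x)$ whenever $x_i=x_j$;
- (iii) changing $x_i$ alone changes $\Psi_i(x)$ by at most $\delta$.

We use the following theorem of Hyers (1941). If $f$ is a real function on a finite-dimensional real vector space and $f(a+b)\approx_\delta f(a)+f(b)$ for all $a,b$, then $\lim_k2^{-k}f(2^ka)$ exists, is additive in $a$, and is within $\delta$ of $f(a)$. We also use that an additive function on $\mathbb R$ vanishes if it is bounded above, and is linear if it is monotone.

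### A.2 Proofs

In this section $\mathbb V=\bar{\mathbb V}$ unless stated otherwise. Section A.3 supplies the changes needed for Theorem 2 on $\mathbb V^s$.

#### A.2.1 Bounding residuals

**Lemma 1.** *Let $n\ge2$ and let $\psi$ be a $\delta$-residual. Suppose that $P\subseteq N\setminus i$ consists of $q-1$ players who are mutually symmetric in $v$. Then $|\psi_i(v)|\le K(n,q)\delta$. If $n$ is even, then also $|\psi_i(v)|\le(1+4/n)2^{n/2-1}\delta$.*

The idea is to give each player a letter that enters only the marginal contributions of the *other* players.

**Claim 1.** There are a $\delta$-scheme $\Psi$ and a profile $x^*$, with the letter $0$ on $P\cup i$, such that $\psi_i(v)\approx_\delta\Psi_i(x^*)$.

Put $x^*_j=0$ for $j\in P\cup i$ and $x^*_j=j$ otherwise. Let $X$ be the set of these letters. For a profile $x$ and $B\subseteq N$, let $x[B]$ be the multiset of letters on $B$.

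For a multiset $\mu$, set $\kappa(\mu)=d^v(N\setminus B)$ if $\mu=x^*[B]$ for some $B\subseteq N\setminus i$. This is well defined, because any two such sets $B$ differ by a permutation of $P$. Call all other multisets *unmatched*, and set $\kappa=0$ on them. For $x\in X^N$, define a game $w_x$ by
$$d^{w_x}(T)=\kappa\big(x[N\setminus T]\big),\qquad T\ne\varnothing .$$

The dividends of coalitions containing $j$ do not depend on $x_j$, so neither does $\partial_jw_x$. Players with equal letters are symmetric in $w_x$. Hence $\Psi(x)=\psi(w_x)$ is a $\delta$-scheme. Finally, $d^{w_{x^*}}(T)=d^v(T)$ for all $T\ni i$, so $\mathbf M_\delta$ applies. ◇ Claim 1

In the next three claims, $\Psi$ is an arbitrary $\delta$-scheme.

**Claim 2.** If $x$ has the letter $0$ on a set $Q\ni i$ of $q$ players, then $|\Psi_i(x)|\le(U(n,q)-1)\delta$.

Let $m=n-q$. For $J\subseteq N\setminus Q$, obtain $x^J$ from $x$ by changing the letters on $J$ to $0$. Let $a_j$ be the average of $\Psi_i(x^J)$ over all $J$ of size $j$. For $j<m$, let $b_j$ be the average of $\Psi_k(x^J)$ over these $J$ and all $k\notin Q\cup J$.

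By (i) and (ii), $(q+j)a_j+(m-j)b_j=0$ for $j<m$, and $a_m=0$. By (iii) and (ii),
$$\Psi_k(x^J)\approx_\delta\Psi_k(x^{J\cup k})=\Psi_i(x^{J\cup k}),$$
so $b_j\approx_\delta a_{j+1}$. Thus
$$|a_j|\le\frac{m-j}{q+j}\big(\delta+|a_{j+1}|\big).$$
Iterating from $a_0=\Psi_i(x)$ gives the claim. ◇ Claim 2

For the sharp worst-case bound, we make the players alike in pairs.

**Claim 3.** If $n=2r$, then for all $x$ and $i$,
$$|\Psi_i(x)|\le\Big(2^{r-1}+\frac{2^r-1}{r}-1\Big)\delta\le(2^r-1)\delta .$$

For $1\le k\le r$, a *$k$-matching* is an injection $\sigma:H\to N\setminus H$, where $i\in H$ and $|H|=k$. The $n-2k$ players outside $H\cup\sigma(H)$ are *free*. Obtain $x^\sigma$ from $x$ by giving each $h\in H$ the letter $x_{\sigma(h)}$.

Let $a_k$ be the average of $\Psi_h(x^\sigma)$ over all $k$-matchings and all $h\in H$. For $1\le k<r$, let $b_k$ be the corresponding average over free players. Put $b_0=\Psi_i(x)$. By (i) and (ii),
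$$k\,a_k+(r-k)\,b_k=0\quad(1\le k<r),\qquad a_r=0.\tag{2}$$
By (iii), $a_1\approx_\delta b_0$.

Now let $k\ge2$. Draw a $k$-matching $\sigma$ and a player $j\in H\setminus i$ uniformly. We turn $\sigma$ into a $(k-1)$-matching in two ways.

First, delete $j$ from $H$ and call the result $\sigma'$. Only $j$'s letter changes, so $\Psi_j(x^\sigma)\approx_\delta\Psi_j(x^{\sigma'})$.

Second, delete $j$ from $H$, match $i$ to $\sigma(j)$, and call the result $\sigma''$. To pass from $x^\sigma$ to $x^{\sigma''}$, we first change $i$'s letter to $x_{\sigma(j)}$. At that point $i$ and $j$ have equal letters and hence equal payoffs. We then change $j$'s letter to $x_j$. Therefore $\Psi_i(x^\sigma)\approx_{2\delta}\Psi_j(x^{\sigma''})$.

Both $(\sigma',j)$ and $(\sigma'',j)$ are uniform among the $(k-1)$-matchings with a designated free player, because each such pair has exactly $n-2k+1$ preimages under either map. Player $i$ has weight $1/k$ in the average $a_k$, so
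$$|a_k-b_{k-1}|\le(1+1/k)\delta .$$
Combine this with (2), and note that $\prod_{l=1}^{k-1}\frac{r-l}{l}=\binom{r-1}{k-1}$. We obtain
$$|b_0|\le\delta+\sum_{k=2}^r\binom{r-1}{k-1}\Big(1+\frac1k\Big)\delta=\Big(2^{r-1}+\frac{2^r-1}{r}-1\Big)\delta .$$
Replacing $1+1/k$ by $2$ gives the second inequality. ◇ Claim 3

**Claim 4.** If $n=2r+1$ with $r\ge1$, then $|\Psi_i(x)|\le(3\cdot2^r-1)\delta$ for all $x$ and $i$.

Fix a player $z$ and two letters for $z$. For $j\neq z$, let $D_j$ be the change in $\Psi_j$ when $z$ switches from the first letter to the second, viewed as a function of the other $2r$ letters. By (i) and (iii), the mean $\bar D$ of the $D_j$ satisfies $|\bar D|\le\delta/(2r)$. Hence $(D_j-\bar D)_{j\ne z}$ is a $3\delta$-scheme on $2r$ players. Claim 3 gives $|D_j|\le(3\cdot2^r-2)\delta$.

Now take any $j\ne i$ and change $i$'s letter to $x_j$. This moves $\Psi_i$ by at most $\delta$ and $\Psi_j$ by at most $(3\cdot2^r-2)\delta$, and it makes the two equal. So $|\Psi_i(x)-\Psi_j(x)|\le(3\cdot2^r-1)\delta$. Averaging over $j\in N$ and using (i) gives the claim. ◇ Claim 4

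Claims 1–4 prove Lemma 1.

#### A.2.2 From immunity to residuals

Let $\mathbf 1=\sum_ju_j$. For $t\in\mathbb R$ and a game $w$, put $w^t=w+\frac{t-w(N)}{n}\mathbf 1$, so that $w^t(N)=t$. Adding an additive game preserves superadditivity.

**Lemma 2.** *Let $n\ge3$, and let $\mathbb V=\bar{\mathbb V}$ or $\mathbb V=\mathbb V^s$. Let $\varphi$ be $\varepsilon$-immune and satisfy **E** and **S**. For each $t$ there is $\alpha\ge0$ such that*
$$\varphi_i\big(v+a(u_i-u_k)\big)-\varphi_i(v)\approx_{8\varepsilon}\alpha a\tag{3}$$
*whenever $v(N)=t$, $i\ne k$, and $a\in\mathbb R$. Moreover,*
$$\psi_i(w)=\varphi_i(w^t)-\alpha\,\mathrm{Sh}_i(w^t)-(1-\alpha)t/n\tag{4}$$
*defines a $9\varepsilon$-residual.*

In Claims 5–7, all games give the grand coalition the worth $t$. Let $g_{ik}(a)$ denote the left side of (3).

**Claim 5.** For each $v$ there is an additive function $A_v$ with $g_{ik}\approx_{8\varepsilon}A_v$ for all $i\ne k$.

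Take a third player $j$ and write $[a,b]=v+au_i+bu_j-(a+b)u_k$. We apply (1) to $i$, then $\mathbf R_\varepsilon$ to $\{i,j\}$, and then (1) twice to $j$:
$$\begin{aligned}g_{ik}(a+b)-g_{ik}(a)&=\varphi_i[a+b,0]-\varphi_i[a,0]\\&\approx_\varepsilon\varphi_i[a+b,0]-\varphi_i[a,b]\\&\approx_\varepsilon\varphi_j[a,b]-\varphi_j[a+b,0]\\&\approx_{2\varepsilon}\varphi_j[0,b]-\varphi_j[0,0]=g_{jk}(b).\end{aligned}$$
Setting $a=0$ gives $g_{ik}\approx_{4\varepsilon}g_{jk}$. So $g_{ik}$ is additive up to $8\varepsilon$, and Hyers' theorem applies. By (1), we also have $g_{ik}\approx_\varepsilon g_{ij}$. Hence all the functions $g_{ik}$ differ by bounded amounts and have the same additive limit. ◇ Claim 5

Together with (1), Claim 5 gives
$$\varphi_j(v+x)\approx_{9\varepsilon}\varphi_j(v)+A_v(x_j)\qquad\text{whenever }\textstyle\sum_lx_l=0.\tag{5}$$

**Claim 6.** The function $A_v=A$ does not depend on $v$.

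First suppose that $w$ arises from $v$ by lowering the worth of one coalition $M\ne N$. Choose $i\in M$ and $k\notin M$. Apply $\mathbf W_\varepsilon$ to $v+a(u_i-u_k)$ and $w+a(u_i-u_k)$. By (5), $A_w(a)-A_v(a)$ is bounded above on $\mathbb R$, so $A_w=A_v$.

For general $v$ and $w$, consider the superadditive game
$$z(S)=t|S|/n-\Lambda|S|(n-|S|),$$
with $\Lambda>0$ so large that $z\le v$ and $z\le w$. Lower $v$ to $z$ one coalition at a time, in order of increasing size. If $v$ is superadditive, so is every intermediate game, because a coalition is lowered only after all its proper subsets. Hence $A_v=A_z$, and likewise $A_w=A_z$. ◇ Claim 6

**Claim 7.** $A(a)=\alpha a$ for some $\alpha\ge0$.

For $a\ge0$, consider the superadditive games
$$v=na\,u_N+(t/n-a)\mathbf 1,\qquad w=na\,u_{N\setminus i}+(t/n-a)\mathbf 1 .$$
They differ only at $N\setminus i$, where $v$ is lower. By $\mathbf W_\varepsilon$, **E**, and **S**,
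$$\varphi_i(w)\le\varphi_i(v)+\varepsilon=t/n+\varepsilon .$$
Player $i$ has the same marginal contributions in $w$ as in $(t/n)\mathbf 1-a(u_i-u_k)$. So (1) and Claim 5 give $\varphi_i(w)\ge t/n-A(a)-9\varepsilon$. Thus $A(a)\ge-10\varepsilon$ for all $a\ge0$. Applying this to integer multiples of $a$ shows that $A(a)\ge0$. So $A$ is monotone and hence linear. ◇ Claim 7

This proves (3). The map (4) sums to zero and satisfies **S**. Suppose that $\partial_iv=\partial_iw$, and let $a=(v(N)-w(N))/n$. Player $i$ has the same marginal contributions in $w^t$ as in $v^t+a(u_i-u_k)$. Therefore $\mathrm{Sh}_i(w^t)=\mathrm{Sh}_i(v^t)+a$. By (1) and (3), $\varphi_i(w^t)\approx_{9\varepsilon}\varphi_i(v^t)+\alpha a$. So $\psi_i(w)\approx_{9\varepsilon}\psi_i(v)$, and Lemma 2 is proved.

#### A.2.3 Proof of Theorem 2 and Corollary 1

Fix $t$ and consider only games whose grand coalition has worth $t$. By (3) and **NO**, the number $\alpha$ is the same for nested player sets with at least three members. It is therefore the same for all player sets with at least three members. Put
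$$e=\varphi-\alpha\,\mathrm{Sh},\qquad\beta=(1-\alpha)t .$$
Then $e_N(v)=\beta$, and $e$ satisfies (1), **S**, and **NO**. When we compare games on different player sets, we add null players to the smaller one.

**Claim 8.** $|e_i(v)|\le9\varepsilon$ for all $v$ and $i$.

Add a set $P$ of $p\ge2$ null players to $v$. Lemmas 1 and 2 give
$$\Big|e_i(v)-\frac{\beta}{n+p}\Big|\le9\,U(n+p,p+1)\,\varepsilon .$$
The sum $U(n+p,p+1)$ has $n$ terms. The first equals $1$, and the others tend to $0$ as $p\to\infty$. ◇ Claim 8

**Claim 9.** If no coalition with a nonzero dividend in $v$ contains two members of $I\subseteq N$, then $|e_I(v)|\le\varepsilon$.

Construct a game $w$ from $v$ by adding $r-1$ clones of each $i\in I$. For each clone $i'$ of $i$ and each $T\subseteq N$ containing $i$, give $(T\setminus i)\cup i'$ the dividend $d^v(T)$. Add one more player $z$, whose singleton dividend restores the total worth $t$. All other new dividends are zero.

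No new nonzero dividend involves a member of $I$, so $e_I(v)\approx_\varepsilon e_I(w)$ by (1). Each member of $I$ is symmetric to its clones. Hence
$$r\,e_I(w)=\beta-e_{(N\setminus I)\cup z}(w).$$
By Claim 8, the right side is bounded independently of $r$. Let $r\to\infty$. ◇ Claim 9

**Claim 10.** Under **An**, $|e_C(v)|\le\varepsilon$ for all $v$ and $C$.

Let $w$ be the sum of $v$ and $r-1$ copies of $v$ on disjoint sets of new players. Again add one player whose singleton dividend restores the total worth. For $i\in N$, Claim 9 applies in $w$ to the set consisting of $i$ and its copies. By **An**, $e(w)$ is constant on this set, so $|e_i(w)|\le\varepsilon/r$. By (1), $e_C(v)\approx_\varepsilon e_C(w)$. Let $r\to\infty$. ◇ Claim 10

For $t\ne0$, we now have
$$\varphi_C(v)-\mathrm{Sh}_C(v)=e_C(v)-s_C\beta=(1-s_C)\,e_C(v)-s_C\,e_{N\setminus C}(v),$$
and Claim 10 gives the stated bound. In a monotone game with $t=0$, all players are null and $\varphi(v)=\mathrm{Sh}(v)$.

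Under **S** alone, Claim 9 gives $|e_i(v)|\le\varepsilon$. Applied to a one-player game, it also gives $|\beta|\le\varepsilon$. This proves the last assertion of Theorem 2. A rule attaining the bound is given in A.4.2.

For Corollary 1, suppose that $\varphi$ is $\varepsilon$-immune with $\varepsilon<\infty$. Applying (3) to an additive game shows that $\alpha=1$ for every $t$, including $t=0$. Claim 10 then gives the first inequality. The second holds because the Shapley value is $0$-immune.

#### A.2.4 Proof of Theorems 3 and 4 and Corollary 2

The lower bounds in both theorems are proved in A.4.3.

For Theorem 3(a), let $t=v(N)$. Take $\psi$ from (4) and put $\beta=(1-\alpha)t$. Then
$$\varphi_i(v)-\mathrm{Sh}_i(v)=\psi_i(v)-\beta(s_i-1/n),$$
and $|\psi_i(v)|\le9K(n,q)\varepsilon$ by Lemma 1. By **E** and **N**, $\psi_i(tu_i)=\beta(1-1/n)$. Player $i$ has the same marginal contributions in $tu_i$ as in the symmetric game $t\mathbf 1$, where $\psi$ vanishes. Hence $|\beta|\le9\varepsilon n/(n-1)$, and the bound follows.

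For Theorem 4, apply Lemma 1 to the $\varepsilon$-residual $\varphi-\mathrm{Sh}$. Under **NO**, add null players as in Claim 8.

Corollary 2 follows from Theorem 3 and four estimates.

1. Let $r=\lfloor n/2\rfloor$. The factors in $L(n,1)$ are $(n/2-1-l)/(l+1)$. Hence $L(n,1)\ge\sum_{j=0}^{r-1}\binom{r-1}{j}=2^{r-1}$.
2. Let $q\le(\frac12-c)n$. At least $cn/4-1/2$ initial indices $l$ satisfy $q+1+2l\le(1-c)n/2$. For each of them, the factor in $L(n,q)$ is at least $\frac{1+c}{1-c}\ge\exp(2c)$. Hence $L(n,q)\ge\exp(c^2n/2-1)$.
3. Let $q\ge n/2$. The $l$-th factor in $U(n,q)$ is at most $\frac{n/2-l}{n/2+l}\le\exp(-4l/n)$. Hence $U(n,q)\le\sum_{j\ge0}\exp(-2j(j-1)/n)\le2+\sqrt n$.
4. Let $q\ge(\frac12+c)n$. Every factor in $U(n,q)$ is at most $(n-q)/q$. Hence $U(n,q)\le q/(2q-n)\le1/(2c)$.

#### A.2.5 Proof of Theorem 5

We use the $L^2$ norm and inner product. Write $\varphi_j-\mathrm{Sh}_j=f_j+e_j$, where $f_j$ is the conditional expectation of the left side given $\partial_jv$. Then $e_j$ is orthogonal to $f_j$. By **An**, the norms of $f_j$ and $e_j$ do not depend on $j$.

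Given $\partial_iv$, the games $v$ and $v'$ are independent and identically distributed. Also, $\varphi_i(v)-\varphi_i(v')=e_i(v)-e_i(v')$. Hence $\mathbb E[G^2]=\|e_i\|^2$, which gives the first inequality. For the second, we must show that $\|f_i\|^2\le(n-1)\|e_i\|^2$. We may assume that $\|f_i\|>0$.

For $j\ne k$, condition on the dividends of all coalitions that contain both players. Then $f_j$ and $f_k$ are independent. They also have the same conditional mean, because exchanging $j$ and $k$ preserves the distribution, fixes the conditioning variables, and exchanges $f_j$ with $f_k$. Thus $\langle f_j,f_k\rangle\ge0$. For $F=\sum_jf_j$, it follows that
$$\|F\|^2\ge n\|f_i\|^2.\tag{6}$$

By symmetry, $\langle F,f_i\rangle=\|F\|^2/n$. Let $F^\perp$ be the component of $F$ orthogonal to $f_i$. By (6),
$$\|F^\perp\|^2=\|F\|^2-\frac{\|F\|^4}{n^2\|f_i\|^2}\le\Big(1-\frac1n\Big)\|F\|^2 .$$
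By **E**, $F=-\sum_je_j$. Therefore
$$\|F\|^2=-n\langle e_i,F\rangle=-n\langle e_i,F^\perp\rangle\le\sqrt{n(n-1)}\,\|e_i\|\,\|F\| .$$
Together with (6), this gives the required inequality.

For sharpness, let $n\ge2$, let the stand-alone worths have variance $1$, and take
$$\varphi_i(v)=\mathrm{Sh}_i(v)+v(i)-\frac1n\sum_jv(j).$$
The mean-square distance to the Shapley value is $(n-1)/n$, while $\mathbb E[G^2]=(n-1)/n^2$.

### A.3 Staying within the superadditive domain $\mathbb V^s$

Lemma 2 covers both domains, and the games in Claim 10 are superadditive whenever $v$ is. So only Claims 8 and 9 need attention. Recall that $w(S\cup S')-w(S)-w(S')$ is the sum of the dividends of those subsets of $S\cup S'$ that meet both $S$ and $S'$. Below, $S$ and $S'$ are disjoint and nonempty, and $v$ is superadditive.

*Claim 8.* This claim uses only Claims 1 and 2, with $P$ consisting of null players. It therefore involves only the games $w_x$ with $x=(x^*)^J$. Redefine $\kappa$ to equal a large number $\Lambda$ on unmatched multisets of size $n-2$. This does not affect the arguments for either claim.

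Fix $J$, and put $Z=P\cup i\cup J$ and $\tau=|J|+1$. The dividend of $T$ in $w=w_x$ is

- $0$ if $|T\cap Z|>\tau$, since it is then a dividend of $v$ that involves a null player;
- $d^v\big(i\cup J\cup(T\setminus Z)\big)$ if $|T\cap Z|=\tau$;
- $\Lambda$ if $|T\cap Z|<\tau$ and $|T|=2$;
- $0$ otherwise.

If some pair meeting both $S$ and $S'$ has fewer than $\tau$ members in $Z$, then $w(S\cup S')\ge w(S)+w(S')$ for large $\Lambda$. Otherwise $\tau\le2$, and there are two cases.

If $\tau=2$, then $S\cup S'\subseteq Z$, and
$$w(S\cup S')-w(S)-w(S')=|S|\,|S'|\,d^v(i\cup J)\ge0 .$$
If $\tau=1$, then one of the two sets, say $S'$, lies in $Z$, and
$$w(S\cup S')-w(S)-w(S')=|S'|\big(\partial_iv(S\setminus Z)-v(i)\big)\ge0 .$$
There are finitely many choices of $J$, $S$, and $S'$, so one $\Lambda$ works for all of them.

*Claim 9.* Put $O=N\setminus I$. Before choosing the dividend of $z$, add a large $\Lambda$ to the dividend of every pair in $O$. This preserves the marginal contributions of the members of $I$ and their symmetry with their clones.

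If $S$ and $S'$ both meet $O$, the superadditivity inequality holds for large $\Lambda$. If, say, $S'$ misses $O$, then $w(S\cup S')-w(S)-w(S')$ is a sum of terms $\partial_iv(S\cap O)-v(i)\ge0$, one for each player in $S'$ who is some $i\in I$ or a clone of it. Although $\Lambda$ depends on $r$, the bound in Claim 8 does not, so the argument goes through.

### A.4 Counterexamples

#### A.4.1 Games of total worth zero

Let $\varphi(v)=0$ if $v(N)=0$, and $\varphi(v)=\mathrm{Sh}(v)$ otherwise. This rule satisfies **E**, **An**, and **NO**. A manipulation by $M\ne N$ preserves $v(N)$, and for $M=N$ both immunity axioms follow from **E**. So the rule is $0$-immune, and the restriction $v(N)\neq0$ cannot be dropped from Theorems 1–3.

#### A.4.2 The bound in Theorem 2 is attained

Call a game *special* if it equals $u_i+2u_j$ for some $i\ne j$. In a special game, pay the Shapley value and then transfer $\varepsilon$ from $i$ to $j$. In all other games, pay the Shapley value. This rule satisfies **E**, **An**, and **NO**.

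A gain above $\varepsilon$ would require a manipulation between two special games in which the recipient $j$ changes from an outsider to a member of $M$. An internal reallocation cannot do this, because outsiders keep their marginal contributions. Lowering one worth cannot do it either, because $\sum_Sv(S)$ is the same for all special games on $N$. So the rule is $\varepsilon$-immune.

#### A.4.3 Large departures with small gains

We prove Theorem 3(b), the lower bounds in Theorem 4, and Corollary 3. Put $m=n-q\ge7$, $\ell=\lfloor m/2\rfloor$, and $L=L(n,q)$. The letters are $0,1,\dots,m$, and a *word* is a multiset of letters. Let $k(y)$ be the number of nonzero letters absent from the word $y$. Let $y^*$ be the word of length $n-1$ with $q-1$ zeros and every other letter once.

**Claim 11.** There is a function $h$ on words of length $n-1$, invariant under permutations of the nonzero letters, such that

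- $h(y^*)=2L-1=\max|h|$;
- $h(y)=0$ whenever $k(y)>\ell$;
- $F(x)=\sum_ih(x_{-i})$ satisfies $|F(x)|\le n$ for every profile $x$ of $n$ letters.

Let $p_k=q+1+2k$, so that $p_k<n$ exactly when $k<\ell$. Define $\gamma_k=0$ for $k>\ell$, $\gamma_\ell=1$, and
$$p_k\gamma_k=n+(n-p_k)\gamma_{k+1}\qquad(0\le k<\ell).$$
Solving this recursion gives
$$\gamma_k+1=2\sum_{j=k}^{\ell}\ \prod_{l=k}^{j-1}\frac{n-p_l}{p_l}\qquad(k\le\ell).$$
Thus $\gamma_0=2L-1$. Since the factors decrease in $l$, we have $\gamma_k\le\gamma_0$ for all $k$.

Call a position in a profile $x$ *single* if its letter is nonzero and occurs only once. Let $\nu(x)$ be the number of single positions. We define a function $g\ge0$ on words of length $n-1$ by induction on $k(y)$, and write
$$\Sigma(x)=\sum_{i\text{ not single}}g(x_{-i}).$$
Every word in this sum has $k(x_{-i})=k(x)$.

If $k(y)=0$, set $g(y)=\gamma_0$ for $y=y^*$, and $g(y)=0$ otherwise. If $k(y)\ge1$, obtain $x$ by appending an absent nonzero letter to $y$, and set
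$$g(y)=\frac{\max\{0,\Sigma(x)-n\}}{\nu(x)} .$$
By induction, $g$ is invariant under permutations of the nonzero letters, so the choice of the appended letter does not matter. Also by induction, $g$ vanishes on words with fewer than $q-1$ zeros.

Suppose that $\Sigma(x)>0$ and $k(x)=k$. Then $x$ has at most $m+1$ nonzero positions, and they carry $m-k$ distinct letters. So $\nu(x)+2(m-k-\nu(x))\le m+1$, that is,
$$\nu(x)\ge n-p_k.\tag{7}$$

We now check by induction that $g(y)\le\gamma_{k(y)}$. Suppose this holds at level $k$. If $k<\ell$, then (7) bounds $g$ at level $k+1$ by $(p_k\gamma_k-n)/(n-p_k)=\gamma_{k+1}$. If $k\ge\ell$, then $\Sigma\le n$ at level $k$, so $g$ vanishes at level $k+1$.

Set $h(y)=(-1)^{k(y)}g(y)$. If $\nu(x)\ge1$, then
$$|F(x)|=\Sigma(x)-\max\{0,\Sigma(x)-n\}\le n .$$
If $\nu(x)=0$, then $|F(x)|=\Sigma(x)$. By (7), either $\Sigma(x)=0$ or $k(x)\ge\ell$, so again $|F(x)|\le n$. ◇ Claim 11

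Put $\Psi_i(x)=h(x_{-i})-F(x)/n$. This is a $2$-scheme, it commutes with permutations of the players, and $|\Psi_i|\le2L$. Let $x^*$ be a profile with $q$ zeros and every other letter once. Then $\Psi_i(x^*)\ge2(L-1)$ whenever $x_i^*=0$.

*From letters to games.* Define the *label* of player $k$ by
$$\lambda_k(v)=2^{-n}\sum_{S\subseteq N}(-1)^{|S\setminus k|}v(S).$$
For every $i\ne k$, pairing $S$ with $S\cup i$ shows that $\lambda_k(v)$ is a linear function of $\partial_iv$.

Attach the letters to $m+1$ distinct real numbers, called *nodes*. Round each label independently to one of the two adjacent nodes, with probabilities given by linear interpolation. A label outside the range of the nodes goes to the nearest node. Let $\xi(v)$ be the resulting random profile of letters, and define
$$\varphi(v)=\mathrm{Sh}(v)+\frac\varepsilon2\,\mathbb E\,\Psi(\xi(v)).$$

This rule is continuous and satisfies **E** and **An**. It satisfies $\mathbf M_\varepsilon$, because $\partial_iv$ determines all labels except $\lambda_i$.

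For $\mathbf R_\varepsilon$, consider the number of outsiders. With none, **E** rules out a gain. With one, the gain is at most $\varepsilon$ by **E** and $\mathbf M_\varepsilon$. With two or more, no label changes and the gain is zero.

For **N**, let $i$ be null. All other labels are then zero, so $\xi(v)$ contains at most three distinct letters. Since $m-3>\ell$, every $h(\xi_{-j})$ vanishes, and $\varphi(v)=\mathrm{Sh}(v)$.

*Proof of Theorem 3(b).* Attach the letter $a$ to the node $a\Delta$, where $\Delta=n^{-4}$. First let $\varepsilon=\varepsilon_0=\Delta/(Ln^2)$.

Raising $v(M)$ by $\delta$ moves every label by $2^{-n}\delta$. It therefore moves the distribution of $\xi(v)$ by at most $n2^{-n}\delta/\Delta$ in total variation. So $\varphi_i-\mathrm{Sh}_i$ changes by at most
$$\frac{\varepsilon_0}2\cdot4L\cdot\frac{n2^{-n}\delta}{\Delta}=\frac{2^{1-n}\delta}{n}\le\frac{\delta}{n\binom{n-1}{|M|-1}} .$$
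The right side is the increase in $\mathrm{Sh}_i$ for $i\in M$. Hence no member of $M$ loses, and $\mathbf W_0$ holds.

Now consider the game
$$v^*(S)=(|S|/n)^2+\Delta\sum_kx_k^*\big((-1)^{|S\setminus k|}-1\big).$$
The functions $(-1)^{|S\setminus k|}$ are orthonormal under the uniform distribution on coalitions. They are also orthogonal to all quadratic functions of $|S|$. Hence $\lambda_k(v^*)=\Delta x_k^*$, so $\xi(v^*)=x^*$.

The $q$ players with $x_k^*=0$ are symmetric in $v^*$. Since $\sum_kx^*_k\le n^2/2$, the first differences of $v^*$ are at least $n^{-2}-n^2\Delta=0$. Its second differences are at least $2n^{-2}-2n^2\Delta=0$. So $v^*$ is monotone and convex, hence superadditive. Moreover, $1-n^{-2}\le v^*(N)\le1$.

For a player with $x_i^*=0$, we get $\varphi_i(v^*)-\mathrm{Sh}_i(v^*)\ge(L-1)\varepsilon_0$. For general $\varepsilon$, put $\rho=\varepsilon/\varepsilon_0$, and use the rule $v\mapsto\rho\,\varphi(v/\rho)$ and the game $\rho v^*$. This proves Theorem 3(b). Since $L(n,1)\ge2^{\lfloor n/2\rfloor-1}$, it also proves the lower bounds in Theorem 4.

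*Proof of Corollary 3.* Let $q=1$. The labels are distinct linear functionals, so they take pairwise distinct values outside a finite union of hyperplanes. Take such a game $v$ and use its labels as nodes.

For each player $j$, attach the letter $0$ to $\lambda_j(v)$ and the other letters to the other labels. Let $\psi^j=\mathbb E\,\Psi(\xi(\cdot))$ be the resulting map. By symmetry,
$$\psi^j(v)=\theta\,(u_j-\mathbf 1/n),$$
where $\theta\ge2(L-1)$ does not depend on $j$. The rule
$$\varphi=\mathrm{Sh}+\theta^{-1}\sum_j\big(y_j-\mathrm{Sh}_j(v)\big)\psi^j$$
takes the value $y$ at $v$. By the arguments above, it is continuous and satisfies **E**, **An**, and **N**. It also satisfies $\mathbf M_\varepsilon$ and $\mathbf R_\varepsilon$ for $\varepsilon=2\theta^{-1}\sum_j|y_j-\mathrm{Sh}_j(v)|$, which is at most the stated amount.
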